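\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
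\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\je}{\langle\eta\rangle}
\newcommand{\xd}{x\partial_x}

\title[$0$-elliptic boundary value problems]{A short proof of the parametrix theorem for $0$-elliptic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usula has shown that an essentially surjective $0$-elliptic operator $L$ with constant indicial roots, supplemented with an elliptic boundary condition, has left and right parametrices with residual errors. We give a short proof of this theorem. By solving ordinary differential equations we construct one Poisson operator $B$ with $LB=0$, and by freezing coefficients we show that its range has finite codimension in the kernel of $L$. The boundary value problem then reduces to an elliptic equation on the boundary, and a single parametrix works on both sides.
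\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed manifold, ellipticity is enough to make a differential operator Fredholm. In the presence of a boundary the kernel is usually infinite-dimensional. A classical remedy is to parametrize the kernel by a Poisson operator. A boundary condition then becomes a pseudodifferential equation on the boundary, and the problem is well posed when that equation is elliptic. We carry out this reduction for $0$-elliptic operators.

Let $X$ be a compact manifold with boundary $Y=\{x=0\}$. A $0$-elliptic operator $L$ is an elliptic polynomial, with smooth coefficients, in the vector fields that vanish on $Y$. Its behavior on the weighted space $x^\delta L^2_b(X)$ is governed by a family of ordinary differential operators $\hat N_\eta$, $\eta\in T^*Y\setminus0$, called the Bessel family. Suppose that the indicial roots of $L$ are constant and that every $\hat N_\eta$ is surjective. Mazzeo \cite{Maz} proved that $L$ then has finite-dimensional cokernel, and that its generalized inverse $G$ lies in the $0$-calculus of Mazzeo--Melrose \cite{MM}. Solutions of $Lu=0$ have expansions at $Y$. The \emph{trace map} $A_L$ projects a function onto $\ker L$ and records finitely many coefficients of this expansion. A boundary condition is a pseudodifferential operator $Q$ acting on these coefficients. It is \emph{elliptic} if its principal symbol restricts to an isomorphism on the traces of $\ker\hat N_\eta$.

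The following is the main theorem of \cite{U}; the precise statement is Theorem~\ref{thm:main}.

\begin{thm*}
Let $Q$ be an elliptic boundary condition for $L$, and let $\cL=(L\ \ QA_L)^T$. There is a twisted symbolic $0$-Poisson operator $C$ such that $\cG=(G\ \ C)$ inverts $\cL$ on both sides, modulo operators with polyhomogeneous kernels on $X^2$ and smoothing operators on $Y$. In particular, $\cL$ is Fredholm.
\end{thm*}

The proof in \cite{U} goes through a new calculus. It has classes of trace operators, Poisson operators and two kinds of interior operators, with composition theorems proved on blown-up frequency spaces. The classes are compared with the $0$-calculus, in order to show that the orthogonal projector $P_1$ onto $\ker L$ and the trace map belong to them. Our proof needs no calculus of trace or interior operators, no push-forward theorem, and no prior knowledge of the Schwartz kernel of $P_1$. It has three steps.
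\begin{enumerate}
\item We solve $LB=0$ for a Poisson operator $B$, term by term in its symbol. The error left at infinite order is polyhomogeneous and smooth in the boundary variable, so $G$ removes it.
\item We show that $\ker L\cap\ker B^*$ is finite-dimensional. The reason is that the model of the pair $(L,B^*)$ is invertible, and both operators act on all of a Sobolev space, so we can localize and freeze coefficients. It follows that $P_1=B(B^*B)^{-1}B^*$ modulo finite rank.
\item The operator $T=QA_LB$ is an elliptic pseudodifferential operator on $Y$. If $T'$ is a parametrix for it, then $C=BT'$ works.
\end{enumerate}
We use the standard pseudodifferential calculus and the results of \cite{Maz} recalled in \S\ref{sec:back}, which are also the starting point of \cite{U}. No result proved in \cite{U} is used. The general composition theorems of that paper are of separate interest and are not reproved here.

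Most of the ingredients have a history. Reduction to the boundary goes back to Calder\'on and Seeley \cite{See}, Poisson symbols to Boutet de Monvel \cite{BdM}, and the estimate by freezing coefficients follows Agmon--Douglis--Nirenberg \cite{ADN}. The formula $B(B^*B)^{-1}B^*$ is familiar for Bergman projectors; Guillarmou--Moroianu--Park \cite{GMP} prove it for Dirac operators by means of the $0$-calculus. Symbols twisted by a group action are due to Schulze \cite{Sch}. The boundary calculus is a special case of that of Krainer--Mendoza \cite{KM1}, who also solved boundary value problems for first order wedge operators with variable indicial roots \cite{KM2}. The ellipticity condition is that of Mazzeo--Vertman \cite{MV}; see \cite[\S1]{U} for the scope of their parametrix construction. From \cite{U} we take the formulation of the problem, the principal symbol of $B$, and the idea of correcting an approximate Poisson operator by projecting it into $\ker L$. To our knowledge, \cite{U} contains the only earlier proof of the theorem in this generality.

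In \S\ref{sec:back} we recall what we need about $0$-elliptic operators. In \S\ref{sec:bvp} we define the trace map and solve the model problem. In \S\ref{sec:sym} we describe the operators that appear in the statement, and in \S\ref{sec:par} we prove the theorem and its corollaries.

\subsection*{Conventions}
We write $n=\dim Y\geq1$, $\N=\{0,1,\dots\}$, $D_y=-i\partial_y$, $\je=(1+|\eta|^2)^{1/2}$ and $\hat\eta=\eta/|\eta|$. We fix a smooth positive density $\omega$ on $X$, a collar $[0,\varepsilon)_x\times Y$, an extension of $x$ to a boundary defining function, and a real cutoff $\chi(x)$ supported in the collar and equal to $1$ near $Y$. Coordinates $(x,y)$ are product coordinates on the collar. Left quantization in $y$ is denoted by $\Op$.

\section{Background on \texorpdfstring{$0$}{0}-elliptic operators}\label{sec:back}

\subsection{Spaces and model operators}
Let $L^2_b=L^2(X,x^{-1}\omega)$. The space $H_0^k$ consists of the functions that stay in $L^2_b$ under up to $k$ vector fields vanishing on $Y$. The space $H_b^\infty$ consists of those that stay in $L^2_b$ under any number of vector fields tangent to $Y$. For an index set $\cE\subset\mathbb C\times\N$, we write $\cA^\cE$ for the polyhomogeneous functions on $X$ with expansion $\sum_{(z,l)\in\cE}u_{z,l}(y)x^z(\log x)^l$. An operator is \emph{very residual}, of class $\Psi^{-\infty,(\cE,\cE')}$, if its kernel with respect to $\omega$ is polyhomogeneous on $X^2$ with index sets $\cE$ and $\cE'$ in the left and right variables.

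Throughout, $L$ is a $0$-elliptic operator of order $m\geq1$. In the collar,
\[
L=\sum_{j+|\alpha|\leq m}a_{j\alpha}(x,y)(\xd)^j(xD_y)^\alpha,
\qquad
\hat N_\eta=\sum_{j+|\alpha|\leq m}a_{j\alpha}(0,y)(\xd)^j(x\eta)^\alpha\quad(\eta\in T_y^*Y).
\]
The Bessel operator $\hat N_\eta$ acts on functions of $x\in(0,\infty)$. With $\kappa_\lambda f(x)=f(\lambda x)$, we have
\begin{equation}\label{eq:hom}
\hat N_{\lambda\eta}=\kappa_\lambda\hat N_\eta\kappa_\lambda^{-1},\qquad\lambda>0.
\end{equation}
We assume that $L$ has constant indicial roots. This means that
\begin{equation}\label{eq:ind}
L=a(y)\,p(\xd)+xL',
\end{equation}
where $p$ is a fixed polynomial, $a$ is nowhere zero, and $L'$ is a polynomial in $\xd$ and $D_y$ with smooth coefficients. The indicial roots are the zeros of $p$. A weight $\delta\in\R$ is \emph{non-indicial} if it is not the real part of a root. Put
\[
\cK^s=\{f:\ x^k(\xd)^jf\in L^2((0,\infty),dx/x)\text{ for }j+k\leq s\}.
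\]
We use two standard facts; see \cite[\S\S3, 5]{Maz} and also \cite{Hin}.
\begin{enumerate}
\item[(A)] On the kernel of $L$ in $L^2_b$, all the norms $H_0^k$ are finite and equivalent. The inclusion $xH_0^1\subset L^2_b$ is compact.
\item[(B)] If $\delta$ is non-indicial and $\eta\neq0$, then $\hat N_\eta:x^\delta\cK^m\to x^\delta\cK^0$ is Fredholm. If $f\in x^\delta\cK^m$ and $\hat N_\eta f\in x^\delta\cK^s$, then $f\in x^\delta\cK^{s+m}$.
\end{enumerate}
A non-indicial weight is called \emph{surjective} or \emph{injective} if the map in (B) has that property for all $\eta\neq0$. We fix a surjective weight $\delta$ and an injective weight $\bar\delta>\delta$.

Let $\nu(z)$ be the number of roots $\mu$, counted with multiplicity, such that $\Re\mu>\delta$ and $z-\mu\in\N$. From now on,
\[
\cE=\{(z,l):0\leq l<\nu(z)\}.
\]
This is the extended union of the index sets generated by the roots with $\Re\mu>\delta$, called $\cE_{\mathrm{lf}}$ in \cite{U}. Let $\cF$ be the analogous index set for the formal adjoint of $L$ in $x^\delta L^2_b$.

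\subsection{The generalized inverse}
Give $x^\delta L^2_b$ the inner product defined by $x^{-2\delta-1}\omega$. Let $\Psi_0^{-m,\cH}$ be the large $0$-calculus of \cite{MM,Maz}. Its kernels lift to the blow-up of $X^2$ along the diagonal of $Y$, with index sets $\cH$ at the left, right and front faces.

\begin{thm}[{Mazzeo \cite[\S3 and Theorem 6.1]{Maz}}]\label{thm:maz}
The map $L:x^\delta H_0^m\to x^\delta L^2_b$ has closed range. Let $G$ be its generalized inverse and $P_1,P_2$ the orthogonal projectors onto its kernel and the orthogonal complement of its range, so that
\[
GL=I-P_1,\qquad LG=I-P_2,\qquad P_1G=0.
\]
Then $P_2$ has finite rank and lies in $\Psi^{-\infty,(\cF,\overline{\cF}-2\delta-1)}$. Moreover $G\in\Psi_0^{-m,\cH}$, where $\Re\cH_{\mathrm{lf}}>\delta$, $\Re\cH_{\mathrm{rf}}>-\delta-1$, and every element of $\cH_{\mathrm{ff}}$ other than $(0,0)$ has real part at least $1$. The operator $G$ is continuous from $x^\delta H_0^k$ to $x^\delta H_0^{k+m}$, and from $x^\delta H_b^\infty$ to itself.
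\end{thm}

The last assertion holds because commutators with vector fields tangent to $Y$ preserve $\Psi_0^{-m,\cH}$.

\subsection{Expansions}
We need the method of Frobenius in the following form.

\begin{lem}\label{lem:frob}
We have $L\cA^\cE\subset x\cA^\cE$. Conversely, let $u\in x^\delta H_b^\infty$. If $Lu\in x\cA^\cE$, then $u\in\cA^\cE$; and if $Lu$ is polyhomogeneous with any index set, then $u$ is polyhomogeneous. The same holds with smooth dependence on parameters, and for $\hat N_\eta$ near $x=0$.
\end{lem}

\begin{proof}
For $\Re z>\delta$ we have $\nu(z)=\nu(z-1)+\ord_zp$. The operator $p(\xd)$ lowers by $\ord_zp$ the degree of a polynomial in $\log x$ multiplying $x^z$. With \eqref{eq:ind}, this gives the first claim.

For the converse, we may assume that $u$ is supported in the collar. Its Mellin transform $\tilde u(z)=\int x^{-z}u\,dx/x$ is holomorphic in $\Re z<\delta$, with values in $C^\infty(Y)$, and
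\[
a\,p(z)\,\tilde u(z)=\widetilde{Lu}(z)-\widetilde{L'u}(z-1).
\]
Suppose that, for every $r<\delta+k$, the function $u$ is a finite sum of terms indexed by $\cE$ plus an element of $x^rH_b^\infty$. This is true for $k=0$, and it implies the same for $L'u$. The right side above is then meromorphic in $\Re z<\delta+k+1$. It decays rapidly on vertical lines and has a pole of order at most $\nu(z-1)$ at $z$. Hence $\tilde u$ has poles only in $\Re z>\delta$, of order at most $\nu(z)$. Shifting the contour in the inversion formula gives the supposition for $k+1$.

For a general polyhomogeneous $Lu$, the same induction applies with a larger index set. Parameters can be treated like $y$, and $\hat N_\eta$ also has the form \eqref{eq:ind}.
\end{proof}

In particular, $P_1=I-GL$ maps $x^\delta H_b^\infty$ into $\cA^\cE$.

\section{Boundary value problems}\label{sec:bvp}

\subsection{The trace map}
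Let $\cS$ be the Fr\'echet space of functions on $(0,\infty)$ that are polyhomogeneous with index set $\cE$ at $0$ and Schwartz at $\infty$. Its topology is given by the seminorms
\begin{equation}\label{eq:semi}
\|x^{-r}\Theta(\xd)f\|_{L^2(dx/x)},
\end{equation}
where $r\in\R$ and $\Theta$ is a polynomial such that $\Theta(\xd)$ kills $x^z(\log x)^l$ whenever $(z,l)\in\cE$ and $\Re z\leq r$. The dilation $\kappa_\lambda$ multiplies \eqref{eq:semi} by $\lambda^r$.

A root $\mu$ is \emph{critical} if $\delta<\Re\mu<\bar\delta$. Let $E_L$ be the span of the functions $x^\mu(\log x)^l$ with $\mu$ critical and $l<\nu(\mu)$, regarded as a trivial bundle over $Y$. Let $\fs$ be the endomorphism $\xd$ of $E_L$. Keeping only these terms of an expansion defines continuous maps $\tr:\cS\to E_L$ and $\tr:\cA^\cE\to C^\infty(Y;E_L)$, and
\begin{equation}\label{eq:tr}
\tr\kappa_\lambda=\lambda^{\fs}\tr.
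\end{equation}

\begin{defn}
The \emph{trace map} of $L$ is $A_L=\tr P_1:x^\delta H_b^\infty\to C^\infty(Y;E_L)$.
\end{defn}

\subsection{Solution of the model problem}
Kernels of Bessel operators are taken in $x^\delta\cK^m$.

\begin{lem}\label{lem:model}\leavevmode
\begin{enumerate}
\item The spaces $\ker\hat N_\eta$ form a vector bundle over $T^*Y\setminus0$, with local frames that are smooth as maps into $\cS$. The map $\tr$ is injective on each fiber.
\item Let $f$ be a smooth map from a submanifold of $T^*Y\setminus0$ to $x\cS$. Then $\hat N_\eta u(\eta)=f(\eta)$ has a solution $u$ that is smooth with values in $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\eta_0$, and let $\ell:x^\delta\cK^0\to\mathbb C^d$ be the pairing with a basis of $\ker\hat N_{\eta_0}$. The map
\[
(\hat N_\eta,\ell):x^\delta\cK^{s+m}\to x^\delta\cK^s\oplus\mathbb C^d
\]
is invertible for $s=0$ and $\eta=\eta_0$, hence for $s=0$ and $\eta$ near $\eta_0$. By (B) it is invertible for all $s$ on the same neighborhood, and for each $s$ the inverse is smooth in $\eta$. Thus the solution of $\hat N_\eta u=f(\eta)$, $\ell u=c$ is smooth with values in $\bigcap_sx^\delta\cK^s$, and by Lemma~\ref{lem:frob} with values in $\cS$. Taking $f=0$ gives the frames, and a partition of unity gives (2).

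Let $\hat N_\eta u=0$ and $\tr u=0$. An exponent of least real part in the expansion of $u$ must be a root of $p$, and it is not critical. So all exponents have real part greater than $\bar\delta$. Then $u\in x^{\bar\delta}\cK^m$, and $u=0$ because $\bar\delta$ is injective.
\end{proof}

The image $\mathcal C_\eta=\tr(\ker\hat N_\eta)\subset E_L$ is the \emph{Calder\'on space} at $\eta$.

\section{Twisted symbols}\label{sec:sym}

The theorem involves twisted operators on $Y$ and twisted Poisson operators. We treat them together, by viewing a Poisson operator as an operator on $Y$ with values in $\cS$.

\subsection{Definitions}
A \emph{twisted bundle} is one of the following.
\begin{enumerate}
\item[(a)] A pair $(E,\fa)$, where $E\to Y$ is a vector bundle and $\fa$ is a smooth endomorphism with constant eigenvalues. We put $\kappa_\lambda=\lambda^{-\fa}$, and use only frames adapted to the generalized eigenbundles of $\fa$.
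\item[(b)] The trivial bundle with fiber $\cS$, with the dilations $\kappa_\lambda$.
\end{enumerate}
Let $E$ be of type (a) and $F$ of either type. In a chart, a \emph{twisted symbol} is a smooth $\Hom(E,F)$-valued function
\begin{equation}\label{eq:sym}
c(y,\eta)=\kappa^F_{\je}\,q(y,\eta)\,(\kappa^E_{\je})^{-1},
\end{equation}
where, as $|\eta|\to\infty$,
\begin{equation}\label{eq:exp}
q(y,\eta)\sim q_0(y,\hat\eta)+\sum_{(z,l)\in\mathcal I}|\eta|^{-z}(\log|\eta|)^l\,q_{z,l}(y,\hat\eta)
\end{equation}
for some index set $\mathcal I$ with $\Re\mathcal I\geq1$. The coefficients are smooth. The expansion holds in every seminorm, locally uniformly in $y$, and may be differentiated.

\begin{defn}
The class $\Psi(E,F)$ consists of the operators $C^\infty(Y;E)\to C^\infty(Y;F)$ whose kernels are smooth off the diagonal, and which in each chart equal $\Op(c)$, for a twisted symbol $c$, modulo a smooth kernel. The \emph{principal symbol} is $\sigma=\kappa^F_{|\eta|}q_0(\kappa^E_{|\eta|})^{-1}$.
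\end{defn}

Thus $\sigma(y,\lambda\eta)=\kappa^F_\lambda\sigma(y,\eta)(\kappa^E_\lambda)^{-1}$. If $F=(F,\fb)$ has type (a), this is the class $\Psi_{\mathrm{phg}}^{-[0],(\fa,\fb)}(Y;E,F)$ of \cite[\S4.4]{U}. The Sobolev space $H^\fa(Y;E)$ consists of the distributional sections $u$ such that, locally, $\Op(\je^{\fa(y)})u\in L^2$.

\subsection{Compositions and mapping properties}

\begin{lem}\label{lem:calc}\leavevmode
\begin{enumerate}
\item The class $\Psi(E,F)$ and the principal symbol do not depend on coordinates or frames. Every smooth section over $T^*Y\setminus0$ with the above homogeneity is a principal symbol.
\item We have $\Psi(E',F)\circ\Psi(E,E')\subset\Psi(E,F)$, and principal symbols multiply.
\item Let $T\in\Psi((E,\fa),(F,\fb))$. Then $T:H^\fa\to H^\fb$ is bounded. If $\sigma(T)$ is invertible, then $T$ has a two-sided inverse modulo smoothing operators in $\Psi((F,\fb),(E,\fa))$.
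\end{enumerate}
\end{lem}

\begin{proof}
Say that a function \eqref{eq:sym} has order $\leq-r$ if $q$ has an expansion in terms $|\eta|^{-z}(\log|\eta|)^l$ with $\Re z\geq r$. The operator $\kappa_\lambda^{-1}\lambda\partial_\lambda\kappa_\lambda$ is $-\fa$ in case (a) and $\xd$ in case (b). Hence $\partial_\eta$ lowers the order by one. The operator $\kappa_\lambda^{-1}\partial_y\kappa_\lambda$ is a polynomial in $\log\lambda$ in case (a), because the eigenvalues are constant and the frame is adapted; in case (b) it is zero. Hence $\partial_y$ does not raise the order. Since $\kappa_\lambda$ is smooth in $\lambda$, we may replace $\je$ in \eqref{eq:sym} by $\langle M(y)\eta\rangle$ for an invertible matrix $M(y)$, or by $|\eta|$ for large $\eta$, without changing the class.

Consider the usual formulas for a composition and for a change of coordinates \cite[Theorems 18.1.8 and 18.1.17]{Hor}:
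\[
\sum_\alpha\frac1{\alpha!}\,\partial_\eta^\alpha c\;D_y^\alpha c',
\qquad
\sum_\alpha\phi_\alpha(y,\eta)\,(\partial_\eta^\alpha c)(y,M(y)\eta).
\]
Here $\phi_0=1$, $\phi_\alpha=0$ for $|\alpha|=1$, and $\phi_\alpha$ is a polynomial in $\eta$ of degree at most $|\alpha|/2$. In each sum the first term is a twisted symbol with the expected principal part. The other terms have orders $\leq-1$, tending to $-\infty$.

These expansions are valid in our setting. Indeed, $\kappa_\lambda^{\pm1}$ grows at most like a fixed power of $\lambda$ in any given seminorm; in case (b) see \eqref{eq:semi}. With respect to that seminorm, a twisted symbol is therefore an ordinary Banach-valued symbol of finite order. The usual estimates show that the orders of the remainders tend to $-\infty$, and this stays true after the factors $\kappa_{\je}$ are removed. This proves (2) and coordinate invariance. A change of frames is a special case of composition. A partition of unity gives the rest of (1).

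If $\sigma(T)$ is invertible, take $T_0$ with principal symbol $\sigma(T)^{-1}$. Then $I-TT_0$ and $I-T_0T$ have order $\leq-1$, and Borel summation of the Neumann series gives a parametrix. Finally, $\Op(\je^\fa)$ is locally an elliptic element of $\Psi((E,\fa),(E,0))$. So $u\in H^\fa$ if and only if $\Lambda u\in L^2$, for a fixed elliptic $\Lambda$ in this class. Composing with such operators and their parametrices reduces boundedness to the case $\fa=\fb=0$, which is the $L^2$ boundedness of operators of order zero.
\end{proof}

\subsection{Poisson operators}
An operator $C^\infty(Y;E)\to\cA^\cE$ is \emph{residual} if its kernel is a smooth function of the right variable $y'\in Y$ with values in $\cA^\cE\otimes E^*$.

\begin{defn}
A \emph{Poisson operator} on $(E,\fa)$ is an operator $B=\chi B^\flat+B^{\mathrm{res}}$, where $B^\flat\in\Psi((E,\fa),\cS)$ and $B^{\mathrm{res}}$ is residual. We put $\sigma(B)=\sigma(B^\flat)$.
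\end{defn}

Such an operator maps $C^\infty(Y;E)$ continuously into $\cA^\cE$. Its kernel is residual away from $\{x=0,\ y=y'\}$, since for $x$ bounded away from $0$ the symbol decays rapidly in $\eta$.

\begin{rem}
This is the class $\hat\Psi_{0\mathrm P}^{-\infty,(\cE,[0]),\fa}(Y,E;X)$ of twisted symbolic $0$-Poisson operators of \cite[\S4.3]{U}. There the local symbols are written $b(y;x,\eta)\je^{\fa(y)}$, with $b$ polyhomogeneous on the blow-up of $[0,\infty]\times\overline{\R^n}$ at $\{x=0,|\eta|=\infty\}$. The index set is $\cE$ at $x=0$, it is as in \eqref{eq:exp} at the front face, and $b$ vanishes to infinite order at the other two faces. The variables $\tau=x\je$ and $\eta$ identify the complement of those two faces with $[0,\infty)\times\overline{\R^n}$, and the vanishing condition becomes rapid decay as $\tau\to\infty$. So the requirement is that $q(y,\eta)=b(y;\,\cdot\,/\je,\eta)$ have an $\cS$-valued expansion \eqref{eq:exp}.\footnote{Non-product coordinates give the same class. The substitution $y\mapsto y+xh(x,y)$ shifts the argument $y$ of the symbol and multiplies it by $e^{ixh\cdot\eta}$. Both operations preserve \eqref{eq:exp}, by Taylor expansion in $x=\tau/\je$.}
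\end{rem}

Let $B$ be a Poisson operator on $(E,\fa)$. We will use three properties.
\begin{enumerate}
\item[(P1)] If $T\in\Psi(E',E)$, then $BT$ is a Poisson operator on $E'$. This is Lemma~\ref{lem:calc}(2).
\item[(P2)] We have $\tr B\in\Psi((E,\fa),(E_L,-\fs))$, with principal symbol $\tr\sigma(B)$. This is \eqref{eq:tr}.
\item[(P3)] If $\psi\in C^\infty(X)$, then $\psi B$ is a Poisson operator with principal symbol $\psi|_Y\,\sigma(B)$. Indeed, for $\psi$ supported in the collar, $\kappa_\lambda^{-1}\psi\kappa_\lambda=\psi(x/\lambda,y)$ acts on $\cS$ smoothly in $1/\lambda\in[0,1]$.
\end{enumerate}

\section{Parametrix construction}\label{sec:par}

Let $(W,\ft)$ be a twisted bundle of type (a).

\begin{defn}
An \emph{elliptic boundary condition} is an operator $Q\in\Psi((E_L,-\fs),(W,\ft))$ whose principal symbol maps $\mathcal C_\eta$ isomorphically onto $W_y$, for all $\eta\in T_y^*Y\setminus0$.
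\end{defn}

\begin{thm}\label{thm:main}
Let $Q$ be an elliptic boundary condition, and let $\cL=(L\ \ QA_L)^T$. Then $A_L$ extends to a bounded map $x^\delta L^2_b\to H^{\delta-\fs}(Y;E_L)$. There is a Poisson operator $C$ on $(W,\ft)$, bounded from $H^{\delta+\ft}(Y;W)$ to $x^\delta L^2_b$, such that $\cG=(G\ \ C)$ satisfies
\[
\cG\cL=I-R,\qquad\cL\cG=I-\begin{pmatrix}P_2&0\\0&S\end{pmatrix}.
\]
Here $G\in\Psi_0^{-m,\cH}$ and $P_2\in\Psi^{-\infty,(\cF,\overline\cF-2\delta-1)}$ are as in Theorem~\ref{thm:maz}, $R\in\Psi^{-\infty,(\cE,\overline\cE-2\delta-1)}$, and $S$ is smoothing.
\end{thm}

This is \cite[Theorem 6.2]{U}, with the addition that the left and right parametrices coincide.

It suffices to treat $\delta=0$. Indeed, the unitary map $x^{-\delta}:x^\delta L^2_b\to L^2_b$ replaces $L$, $\cE$, $\fs$ by $x^{-\delta}Lx^\delta$, $\cE-\delta$, $\fs-\delta$. The operator $Q$ remains an elliptic boundary condition if $\ft$ is replaced by $\ft+\delta$. Since $x^\delta\kappa_\lambda=\lambda^{-\delta}\kappa_\lambda x^\delta$, multiplication by $x^\delta$ takes Poisson operators on $(W,\ft+\delta)$ for the new problem to Poisson operators on $(W,\ft)$ for the old one. We assume $\delta=0$ until \S\ref{sec:cor}.

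\subsection{A Poisson operator for \texorpdfstring{$L$}{L}}
Fix a metric on $Y$. For a unit covector $\eta$ at $y$, let $b_0(y,\eta)$ be the inverse of
\[
\sigma(Q)\tr:\ker\hat N_\eta\to W_y.
\]
By ellipticity and Lemma~\ref{lem:model}, it exists and is smooth with values in $\Hom(W,\cS)$. Extend it by $b_0(y,\lambda\eta)=\kappa_\lambda b_0(y,\eta)$. By \eqref{eq:hom}, $b_0(y,\eta):W_y\to\ker\hat N_\eta$ is an isomorphism for all $\eta\neq0$.

\begin{prop}\label{prop:B}
There is a Poisson operator $B$ on the untwisted bundle $(W,0)$ with $\sigma(B)=b_0$ and $LB=0$.
\end{prop}

\begin{proof}
Work first in a chart. Modify the coefficients of $L$ outside the support of $\chi$ so that they are defined for all $x\geq0$ and independent of $x$ for large $x$. We have $L\Op(b)=\Op(L^\#b)$, where
\[
L^\#=\sum a_{j\alpha}(x,y)(\xd)^jx^{|\alpha|}(\eta+D_y)^\alpha\ \sim\ \hat N_\eta+\sum_{k\geq1}x^kL_k .
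\]
The series comes from Taylor expansion in $x$, as in (P3). Each $L_k$ is a polynomial in $\xd$, $x\eta$ and $D_y$, with coefficients depending on $y$.

Say that $b$ has degree $-j$ if $b(y,\lambda\eta)=\lambda^{-j}\kappa_\lambda b(y,\eta)$. The operators $\hat N_\eta$ and $L_k$ preserve the degree, and multiplication by $x$ lowers it by one. Starting from $b_0$, we solve successively
\begin{equation}\label{eq:rec}
\hat N_\eta b_j=-\sum_{k=1}^jx^kL_kb_{j-k},\qquad j\geq1,
\end{equation}
for $b_j$ of degree $-j$. The right side has degree $-j$ and values in $x\cS$. So Lemma~\ref{lem:model}(2) gives a solution on $|\eta|=1$, which we extend by homogeneity. Let $b\sim\sum b_j$ be a Borel sum. Every term in the expansion of $L^\#b$ vanishes, so $L\Op(b)$ has a smooth $\cS$-valued kernel.

Now take a partition of unity $\psi_i$ on $Y$ subordinate to charts, with corresponding symbols $b^{(i)}$, and cutoffs $\psi_i'$ equal to $1$ near the support of $\psi_i$. Put
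\[
B'=\chi\sum_i\psi_i'\Op(b^{(i)})\psi_i .
\]
Then $\sigma(B')=b_0$. The operator $LB'$ is residual, because the terms in which $L$ differentiates $\chi\psi_i'$ are supported away from $\{x=0,\ y=y'\}$. By the first claim of Lemma~\ref{lem:frob}, its range lies in the closed subspace $x\cA^\cE$. Hence so does its kernel $f(\cdot,y')$.

The kernel of $GLB'$ is $Gf(\cdot,y')$, which is smooth in $y'$ with values in $H_b^\infty$. Since $LGL=L$, it satisfies $L(Gf)=f$. By Lemma~\ref{lem:frob}, $GLB'$ is residual. Thus $B=B'-GLB'$ has the required properties.
\end{proof}

\subsection{The kernel of \texorpdfstring{$L$}{L}}
Choose a Hermitian metric on $W$. On the collar write $\omega=w\,dx\,dy$, where $dy$ is a density on $Y$ and $w|_Y=1$.

Since $\delta=0$, the dilations are unitary on $\cK^0=L^2(dx/x)$. Hence a twisted symbol from $(W,0)$ to $\cS$ is an ordinary symbol of order zero with values in the Hilbert space $\Hom(W_y,\cK^0)$. It agrees with its principal part modulo symbols of negative order. We can therefore apply the ordinary calculus \cite[\S18.1]{Hor}, with Hilbert space values, to any Poisson operator $B=\chi B^\flat+B^{\mathrm{res}}$ on $(W,0)$. This gives:
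\begin{enumerate}
\item[(P4)] $B:L^2(Y;W)\to L^2_b$ is bounded. Its adjoint maps $H_b^\infty$ continuously into $C^\infty(Y;W)$, because $\chi wH_b^\infty\subset C^\infty(Y;\cK^0)$.
\item[(P5)] $B^*B$ is a pseudodifferential operator of order zero with principal symbol $\sigma(B)^*\sigma(B)$. Indeed, it equals $(B^\flat)^*\chi^2wB^\flat$ modulo smoothing operators, and (P3) applies. In particular, $B$ is compact if $\sigma(B)=0$.
\end{enumerate}

From now on $B$ is the operator of Proposition~\ref{prop:B}. The next result says that it produces essentially all solutions of $Lu=0$.

\begin{prop}\label{prop:finite}
The space $\cN=\{u\in L^2_b:\ Lu=0,\ B^*u=0\}$ is finite-dimensional.
\end{prop}

\begin{proof}
Suppose that $u_j$ is an infinite orthonormal sequence in $\cN$. By (A), it tends weakly to zero in every $H_0^k$. Let $\psi\in C^\infty(X)$ be real, and put $v_j=\psi u_j$. The commutator $[L,\psi]$ is $x$ times a $0$-differential operator of order $m-1$, so it is compact from $H_0^m$ to $L^2_b$. The Poisson operator $\psi B-B\psi|_Y$ has principal symbol zero, so it is compact too. Hence
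\begin{equation}\label{eq:null}
\|Lv_j\|\to0,\qquad\|B^*v_j\|\to0,\qquad v_j\rightharpoonup0 .
\end{equation}
We will show that $\|v_j\|\to0$ whenever $\psi$ is supported close enough to a given point of $X$. A partition of unity then contradicts $\|u_j\|=1$. At interior points the claim is Rellich's theorem.

Let $y_0\in Y$. Take coordinates centered at $y_0$ in which $dy$ is Lebesgue measure, and a unitary frame of $W$. We work on the half-space, whose $L^2$ space for $x^{-1}dx\,dy$ is $L^2(\R^n;\cK^0)$. Let $L_{y_0}$ be $L$ with its coefficients frozen at $(0,y_0)$, and let $B_{y_0}$ be the Fourier multiplier with symbol $b_0(y_0,\eta)$.

The operator $\hat N_\eta:\cK^m\to\cK^0$ is onto, and its kernel is the range of the injective map $b_0(y_0,\eta)$. So $(\hat N_\eta,b_0(y_0,\eta)^*)$ is invertible. By compactness of the sphere,
\[
\|f\|_{\cK^m}\lesssim\|\hat N_\eta f\|_{\cK^0}+|b_0(y_0,\eta)^*f|\qquad(|\eta|=1).
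\]
Apply this at $\hat\eta$ to $f=\kappa_{|\eta|}^{-1}\hat v(\cdot,\eta)$, where $\hat v$ is the Fourier transform of $v$ in $y$. By \eqref{eq:hom} and Plancherel's theorem,
\begin{equation}\label{eq:frozen}
\|v\|_{H_0^m}\lesssim\|L_{y_0}v\|+\|B_{y_0}^*v\|
\end{equation}
for compactly supported $v\in H_0^m$.

To compare $B_{y_0}$ with $B$, fix a real cutoff $\phi(x,y)$ in the chart, equal to $1$ near the origin, and let $\phi_0=\phi|_Y$. The operator $\tilde B=\phi wB\phi_0$ is a Hilbert-valued pseudodifferential operator of order zero on $\R^n$, with principal symbol $\phi_0^2b_0$. Taylor's formula at $y=0$ gives
\[
\tilde B=\phi_0B_{y_0}+\sum_{i=1}^ny_iB_i+K,
\]
where the $B_i$ are bounded and $K$ is compact. In fact, the symbol of $K$ has compact support in $y$, and it has negative order apart from a bounded term with compact support in $\eta$. So $K$ is a norm limit of Hilbert--Schmidt operators.

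Let $v$ be supported in $\{x+|y|\leq\rho\}$, with $\rho$ small. Then $\tilde B^*v=\phi_0B^*v$. With constants independent of $\rho$, we obtain
\[
\|L_{y_0}v\|\lesssim\|Lv\|+\rho\|v\|_{H_0^m},\qquad
\|B_{y_0}^*v\|\lesssim\|B^*v\|+\rho\|v\|+\|K^*v\| .
\]
Insert these in \eqref{eq:frozen}, and fix $\rho$ so small that the terms containing it can be absorbed. This gives
\[
\|v\|_{H_0^m}\lesssim\|Lv\|+\|B^*v\|+\|K^*v\|.
\]
For $v=v_j$, the right side tends to zero by \eqref{eq:null}.
\end{proof}

By (P5), $B^*B$ is elliptic. Its generalized inverse $J$ is therefore a pseudodifferential operator of order zero. Let $\Pi$ be the orthogonal projector onto $\cN$.

\begin{cor}\label{cor:P1}
We have $P_1=BJB^*+\Pi$, and $\cN\subset\cA^\cE$.
\end{cor}

\begin{proof}
The operator $BJB^*$ is the orthogonal projector onto the range of $B$. This range is closed and lies in $\ker L$, and its orthogonal complement in $\ker L$ is $\cN$. This proves the formula. Both $P_1$ and $BJB^*$ map $H_b^\infty$ into $\cA^\cE$, by Lemma~\ref{lem:frob} and (P4). Hence so does $\Pi$. Since $H_b^\infty$ is dense in $L^2_b$ and $\Pi$ has finite rank, $\Pi H_b^\infty=\cN$.
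\end{proof}

\subsection{Proof of the main theorem}
By Corollary~\ref{cor:P1},
\begin{equation}\label{eq:A}
A_L=(\tr B)JB^*+\tr\Pi
\end{equation}
on $H_b^\infty$. By (P2), (P4) and Lemma~\ref{lem:calc}, the right side is bounded from $L^2_b$ to $H^{-\fs}(Y;E_L)$. Put
\[
T=Q\tr B\in\Psi((W,0),(W,\ft)).
\]
Its principal symbol $\sigma(Q)\tr b_0$ is the identity on unit covectors, so $T$ has a parametrix $T'\in\Psi((W,\ft),(W,0))$. Define
\[
C=BT'.
\]
By (P1), this is a Poisson operator on $(W,\ft)$. It is bounded from $H^\ft$ to $L^2_b$, and $LC=0$. We check the two identities on $H_b^\infty$ and $C^\infty(Y;W)$; they extend by density.

We have $LG=I-P_2$ and $A_LG=\tr P_1G=0$. Since $P_1C=C$, we also have $QA_LC=TT'$. This is the formula for $\cL\cG$, with $S=I-TT'$.

On the other side, $\cG\cL=I-P_1+CQA_L$. Corollary~\ref{cor:P1} and \eqref{eq:A} give
\[
R=P_1-CQA_L=B\,(I-T'T)J\,B^*+(I-CQ\tr)\,\Pi .
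\]
Take kernels with respect to $x^{-1}\omega$. The operator $(I-T'T)J$ has a smooth kernel $s$. So the first term has kernel $(B\otimes\overline B)s$, which lies in $\cA^\cE\mathbin{\hat\otimes}\cA^{\overline\cE}$ because $B:C^\infty(Y;W)\to\cA^\cE$ is continuous. The second term has kernel $\sum_i(e_i-CQ\tr e_i)\otimes\overline{e_i}$, where $e_i\in\cA^\cE$ is an orthonormal basis of $\cN$. This lies in the same space, which is the space of polyhomogeneous functions on $X^2$ with index sets $(\cE,\overline\cE)$. Passing from $x^{-1}\omega$ to $\omega$, we get $R\in\Psi^{-\infty,(\cE,\overline\cE-1)}$. \qed

\subsection{Corollaries}\label{sec:cor}
We return to a general weight $\delta$. The following statements recover Theorem~6.11 and Corollary~6.12 of \cite{U}, and the Fredholm theorem in its introduction.

\begin{cor}
For every $k\in\N$, the map
\[
\cL:x^\delta H_0^{k+m}\to x^\delta H_0^k\oplus H^{\delta+\ft}(Y;W)
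\]
is Fredholm. So is $\cL:x^\delta H_b^\infty\to x^\delta H_b^\infty\oplus C^\infty(Y;W)$.
\end{cor}

\begin{proof}
The operator $C$ takes values in $\ker L$. By (A) and Theorems~\ref{thm:maz} and \ref{thm:main}, $\cL$ and $\cG$ are bounded between the Sobolev spaces above. The remainders $R$, $P_2$ and $S$ are compact on them. This proves the first claim. The kernel of the second map is contained in that of the first. Its range contains $(I-P_2)x^\delta H_b^\infty\oplus(I-S)C^\infty(Y;W)$, which is closed and has finite codimension.
\end{proof}

\begin{cor}
Let $u\in x^\delta H_0^m$. If $Lu$ is polyhomogeneous with exponents of real part greater than $\delta$, and $QA_Lu$ is smooth, then $u$ is polyhomogeneous with exponents of real part greater than $\delta$.
\end{cor}

\begin{proof}
In $u=Ru+G(Lu)+C(QA_Lu)$, all three terms lie in $x^\delta H_b^\infty$. Apply Lemma~\ref{lem:frob}.
\end{proof}

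\begin{rem}
As in \cite{U}, we have stated the theorem for scalar $L$. For a system with indicial matrix $I_y(z)$, take for $p$ a fixed polynomial, vanishing only at the indicial roots, such that $p(z)I_y(z)^{-1}$ is entire. The only step that does not carry over is the inclusion $L\cA^\cE\subset x\cA^\cE$. We used it once, to see that $LB'$ has range in $x\cA^\cE$. For a system, use instead that $I_y(\xd)b_j\in x\cS$ for every $j$, by \eqref{eq:rec}. This closed condition is inherited by a Borel sum formed with cutoffs in $\eta$, and it gives the same conclusion.
\end{rem}

\end{document}
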